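\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Qpb}{\overline{\mathbb{Q}}_p}

\begin{document}

\title[The critical orbit of $x^d+c$ in arbitrary degree]{The orbit of a post-critically finite polynomial $x^d+c$ in arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $x^d+c$ have a strictly preperiodic critical point. The ideals generated by its critical orbit were determined by Goksel for prime $d$, and by Benedetto and Goksel for prime powers $d$. We prove a factorization that extends these results to every $d\geq 2$, and we show that no orbit element is plus or minus a $d$th power in $\Q(c)$. We then classify the post-critically finite polynomials $x^d+c$ all of whose iterates are irreducible over $\Q(c)$. They are the strictly preperiodic ones, with one explicit family of exceptions, which first appears in degree $30$.
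\end{abstract}

\subjclass[2020]{Primary 11R09, 37P15}
\keywords{Misiurewicz point, post-critically finite, stable polynomial}

\maketitle

\section{Introduction}

For $d\geq 2$ and $c\in\mathbb{C}$, let $f(x)=f_{c,d}(x)=x^d+c$. Write $f^k$ for the $k$th iterate of $f$, and put $a_i=f^i(0)$, so that $a_0=0$ and $a_1=c$. The polynomial $f$ is \emph{post-critically finite} (PCF) if the critical orbit $\{a_1,a_2,\dots\}$ is finite. It then has \emph{exact type} $(m,n)$, where $a_m$ is the first periodic term of $a_0,a_1,\dots$ and $n$ is its exact period. In this case $c$ is an algebraic integer. We set $K=\Q(c)$ and write $(a)$ for the ideal $a\OK$.

Suppose that $m\neq 0$, that is, $c$ is a \emph{Misiurewicz point}. Then $a_i\neq 0$ for $i\geq 1$, and $m\geq 2$ because $a_{n+1}-a_1=a_n^d$. The distinct points $a_{m+n-1}$ and $a_{m-1}$ have the same image, so
\[
\zeta=a_{m+n-1}/a_{m-1}\in K
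\]
is a $d$th root of unity different from $1$. Throughout the paper, $r$ denotes the order of $\zeta$.

Goksel (\cite{G1}, Theorem 1.3) proved that $a_i$ is a unit when $n\nmid i$. For prime $d$ and $n\mid i$, he proved that $(a_i)^A=(d)$ with an explicit exponent $A$. Benedetto and Goksel (\cite{BG}, Theorem 1.4) extended this to prime powers $d$. For other degrees, it was known that $(a_i)\mid(d)$ (\cite{G1}, Theorem 1.4), and Buff, Epstein and Koch (\cite{BEK}, Section 3) computed the resultants of Misiurewicz and Gleason polynomials. Our main theorem removes the hypothesis on $d$. We begin with two consequences of our work.

\begin{corollary}\label{cor:powers}
Let $d\geq 2$ be arbitrary, and let $c$ be a Misiurewicz point. Then none of the numbers $\pm a_i$, $i\geq 1$, is a $d$th power in $K$.
\end{corollary}

The question of whether the units in the orbit can be such powers was raised in \cite{G1} in connection with stability. Recall that $f$ is \emph{stable} over $K$ if all of its iterates are irreducible over $K$. For prime $d$, stability was proved in (\cite{G1}, Corollary 1.2) when $n=1$, and in (\cite{G3}, Theorem 1.3) for all $n$. We settle the problem in all degrees.

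\begin{theorem}\label{thm:stable}
Let $d\geq 2$, and let $f_{c,d}$ have exact type $(m,n)$ with $m\neq 0$. If $m=2$, $r=6$, and $d$ has a prime factor $p\geq 5$, then $f_{c,d}$ is reducible over $K$. In every other case, $f_{c,d}$ is stable over $K$.
\end{theorem}

For example, stability always holds if $d<30$, if $6\nmid d$, or if $m\geq 3$. The polynomial $x^{30}+e^{2\pi i/3}$ belongs to the exceptional family; see the Appendix.

To state the main theorem, we need some notation. Given a prime $p\mid d$, write
\[
d=qs,\qquad q\text{ a power of }p,\qquad p\nmid s.
\]
Let $\varepsilon_i=1$ if $n\mid i$, and $\varepsilon_i=0$ otherwise. Define
\[
M=q^{m-1}-\varepsilon_{m-1}+(d-q)\sum_{i=0}^{m-2}\varepsilon_i\,q^{m-2-i}
\]
and
\[
b_j=\sum_{k=0}^{s-1}\Bigl(\frac{a_{j+n}}{a_j}\Bigr)^k\qquad(1\leq j\leq m-2).
\]

\begin{theorem}\label{thm:main}
Let $d\geq 2$, and let $f_{c,d}$ have exact type $(m,n)$ with $m\neq 0$.
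\begin{enumerate}
\item[(a)] For $i\geq1$, the element $a_i$ is a unit if $n\nmid i$, and $(a_i)=(a_n)$ if $n\mid i$. If $r$ is not a prime power, then $a_n$ is also a unit.
\item[(b)] Suppose that $r$ is a power of the prime $p$. Then the $b_j$ lie in $\OK$, the ideal $(a_nb_1\cdots b_{m-2})$ is the product of the distinct primes of $K$ above $p$, and
\[
(1-\zeta)=(a_n)^M\prod_{j=1}^{m-2}(b_j)^{q^{m-1-j}}.
\]
In particular, $(a_n)$ is square-free, and each of its prime factors has ramification index exactly $\varphi(r)M$ over $p$.
\end{enumerate}
\end{theorem}

We make two comments on this statement.

First, the new assertion is (b). The first sentence of (a) is due to Goksel \cite{G1}, and the second can be read off from the computations in \cite{BEK}. If $d$ is a prime power, then $s=1$, every $b_j$ equals $1$, and $M=d^{m-1}-\varepsilon_{m-1}$. Since $(1-\zeta)^{\varphi(r)}=(p)$, we recover the theorems of \cite{G1} and \cite{BG}. If $d$ is not a prime power, we see that no power of $(a_n)$ equals $(d)$. Square-freeness was proved for prime $d$ in (\cite{G2}, Corollary 3.5).

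Second, the exponent $M$ always occurs: for each $(d,m,n)$ and each prime power $r>1$ dividing $d$, there is a $c$ for which $a_n$ is not a unit (Remark \ref{rem:occurs}). By (b), this holds for \emph{every} such $c$ if $m=2$ or $d$ is a prime power. We do not prove that it holds for every such $c$ in the remaining cases. That would follow from Milnor's conjecture that $(d,m,n,r)$ determines $c^{d-1}$ up to Galois conjugacy (\cite{Milnor}, Remark 3.5; see \cite{BEK}). None of our results relies on this conjecture.

For composite $d$, excluding $d$th powers does not suffice for stability: each prime factor of $d$ has to be considered. This is the subject of our next theorem.

\begin{theorem}\label{thm:pth}
Let $f_{c,d}$ have exact type $(m,n)$ with $m\neq 0$, and let $p$ be a prime dividing $d$.
\begin{enumerate}
\item[(a)] If $r$ is a power of $p$, or if $p$ ramifies in $\Q(\zeta)$, then none of the numbers $\pm a_i$, $i\geq 1$, is a $p$th power in $K$.
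\item[(b)] Otherwise $p$ is unramified in $K$, and $-c$ is a $p$th power in $K$ if and only if $m=2$, $r=6$ and $p\geq 5$.
\end{enumerate}
\end{theorem}

Part (a) is proved locally. For part (b), we turn a $p$th root of $-c$ into a solution of $z_1^p+z_2^p+z_3^p+z_4^p=0$ when $p$ is odd, and compare congruences modulo $p$ with the size of the complex conjugates of the $z_i$.

Our local analysis also extends (\cite{G2}, Theorem 1.9) from prime degrees to all degrees:

\begin{corollary}\label{cor:index}
For every $d\geq 2$ and every Misiurewicz point $c$, the index $[\OK:\Z[c]]$ is prime to $d$.
\end{corollary}

\section{Proofs of Main Results}

In this section $f$ has exact type $(m,n)$ with $m\geq 2$. Define $P_i\in\Z[X]$ by $P_0=0$ and $P_{i+1}=P_i^d+X$, so that $a_i=P_i(c)$. Then $c$ is a root of the monic polynomial
\[
F=P_{m+n-1}-\zeta P_{m-1}.
\]
For $i,k\geq 1$, the recursion gives
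\begin{equation}\label{eq:der}
P_i'\equiv 1\pmod d
\end{equation}
and, by induction on $i$,
\begin{equation}\label{eq:rigid}
P_{i+k}\equiv P_i\pmod{P_k^d}.
\end{equation}
The use of \eqref{eq:der} goes back to Gleason; see also \cite{Epstein} and \cite{Buff}. Our first lemma is essentially known (\cite{G1}, \cite{BEK}, \cite{BG}), and we include a short proof.

\begin{lemma}\label{lem:units}
Let $\fp$ be a prime of $K$ dividing some $a_i$ with $i\geq 1$. Then $v_\fp(a_i)=\varepsilon_iv_\fp(a_n)$ for all $i\geq 1$, and $r$ is a power of the residue characteristic of $\fp$.
\end{lemma}

\begin{proof}
Let $k\geq 1$ be minimal with $a_k\in\fp$. By \eqref{eq:rigid}, $v_\fp(a_i)$ equals $v_\fp(a_k)$ if $k\mid i$, and equals $0$ otherwise. Choose a multiple $i\geq m$ of $k$. Since $a_{i+n}=a_i\in\fp$, we have $k\mid n$.

The points $x=a_i$ and $y=a_{i+k}$ lie in $\fp$ and are fixed by $f^n$. Hence $x-y=f^n(x)-f^n(y)$ is a multiple of $x^d-y^d$, which lies in $(x-y)\fp$. This forces $x=y$, so $n\mid k$. Thus $k=n$.

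Finally, $a_n^d$ divides $a_{m+n-1}-a_{m-1}=(\zeta-1)a_{m-1}$ by \eqref{eq:rigid}. As $v_\fp(a_{m-1})\leq v_\fp(a_n)$, we get $\zeta\equiv 1\pmod\fp$. This gives the claim about $r$.
\end{proof}

We use the following conventions for a prime $p\mid d$. Let $E\subset\Qpb$ be the maximal unramified extension of $\Q_p$, and let $W$ be its valuation ring. A bar denotes reduction to the residue field $\overline{\mathbb{F}}_p$. Every finite extension of $E$ is totally ramified and satisfies Hensel's lemma. In particular, a monic integral polynomial with separable reduction splits over it. Each prime $\fp\mid p$ of $K$ comes from an embedding $K\to\Qpb$, and the normalized valuation of $E(c)$ then restricts to $v_\fp$ on $K$.

\begin{lemma}\label{lem:unram}
Suppose that $p\mid d$ and that $r$ is not a power of $p$. For every embedding $K\to\Qpb$, we have $E(c)=E(\zeta)$, and $\bar a_i\neq0$ for all $i\geq 1$.
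\end{lemma}

\begin{proof}
By \eqref{eq:der}, $\bar F'=1-\bar\zeta\neq 0$, so $F$ splits over $E(\zeta)$. Also $\zeta\in K$. The last claim follows from Lemma \ref{lem:units}.
\end{proof}

The next lemma is the heart of Theorem \ref{thm:main}. Eisenstein arguments were used for prime power degrees in \cite{BEK}, where $c$ is always congruent to a parameter with periodic critical point. In general the critical point can remain strictly preperiodic after reduction, and this accounts for the factors $b_j$.

\begin{lemma}\label{lem:local}
Suppose that $r$ is a power of $p$. Fix an embedding $K\to\Qpb$, with associated prime $\fp$. Then $c-w$ is a uniformizer of $E(c)$ for some $w\in W$. Moreover, $\fp$ divides exactly one of $a_n,b_1,\dots,b_{m-2}$, and divides it exactly once. We have
\[
v_\fp(1-\zeta)=
\begin{cases}
M&\text{if }\fp\mid a_n,\\
q^{m-1-j}&\text{if }\fp\mid b_j.
\end{cases}
\]
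\end{lemma}

\begin{proof}
By Lemma \ref{lem:units}, $u_i=a_{i+n}/a_i$ is a unit of $\OK$ for $i\geq 1$, so each $b_j$ is integral. Put $D_i=\bar P_{i+n}-\bar P_i\in\mathbb{F}_p[X]$, and let $\delta_i$ be its order of vanishing at $\bar c$. Since $\bar\zeta=1$, we have $\bar F=D_{m-1}$. We also have
\begin{equation}\label{eq:D}
D_{i+1}=(\bar P_{i+n}^s-\bar P_i^s)^q=\bigl((\bar P_i+D_i)^s-\bar P_i^s\bigr)^q.
\end{equation}
We will find $w\in W$ with $\bar w=\bar c$, and a monic $G\in W[\zeta][X]$, such that
\begin{equation}\label{eq:G}
G(c)=0\qquad\text{and}\qquad G(w)\in(1-\zeta)W^\times.
\end{equation}
We will also compute the order of vanishing $\mu$ of $\bar G$ at $\bar c$.

\emph{Case 1: $\bar a_n=0$.} By Lemma \ref{lem:units} and \eqref{eq:der}, $\bar P_i$ vanishes to order $\varepsilon_i$ at $\bar c$ for $i\geq 1$. Thus $\delta_0=1$ and $\delta_1=d$. If $i\geq 1$ and $\delta_i\geq d$, then $\delta_i>\varepsilon_i$. As $p\nmid s$, equation \eqref{eq:D} gives
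\[
\delta_{i+1}=q\bigl(\delta_i+(s-1)\varepsilon_i\bigr)=q\delta_i+(d-q)\varepsilon_i.
\]
By induction this holds for all $i\geq 1$, and it also holds for $i=0$. Hence $\delta_{m-1}=M+\varepsilon_{m-1}$.

By Hensel's lemma, $P_n$ has a unique root $w\in W$ with $\bar w=\bar c$. We have $w\neq c$, since $a_n\neq0$. By \eqref{eq:rigid},
\[
F\equiv(1-\zeta)P_{m-1}\pmod{(X-w)^2}.
\]
If $n\nmid m-1$, then $P_{m-1}(w)$ is a unit. If $n\mid m-1$, then $P_{m-1}(w)=0$ and $P_{m-1}'(w)$ is a unit. Therefore $G=F/(X-w)^{\varepsilon_{m-1}}$ satisfies \eqref{eq:G}, and $\mu=M$.

\emph{Case 2: $\bar a_n\neq 0$.} Now $\bar a_i\neq 0$ for all $i\geq 1$. We have $\delta_1=0$ and $\delta_{m-1}>0$, and $\delta_i>0$ implies $\delta_{i+1}>0$. So there is a unique $j$ with $1\leq j\leq m-2$ and $\delta_j=0<\delta_{j+1}$. By \eqref{eq:D}, $\bar u_j\neq 1$ and $\bar u_j^s=1$. The polynomial $S=P_{j+n}^s-P_j^s\in\Z[X]$ thus satisfies
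\[
\bar S(\bar c)=0,\qquad \bar S'(\bar c)=s\,\bar a_j^{s-1}(\bar u_j^{-1}-1)\neq 0.
\]
By \eqref{eq:D}, $\delta_{j+1}=q$, and $\delta_{i+1}=q\delta_i$ for $i>j$.

Let $w\in W$ be the root of $S$ with $\bar w=\bar c$. Then $P_{i+n}(w)=P_i(w)$ for all $i>j$, so $F(w)=(1-\zeta)P_{m-1}(w)$. Therefore $G=F$ satisfies \eqref{eq:G}, and $\mu=q^{m-1-j}$.

\emph{Conclusion.} In both cases, Hensel's lemma gives a factorization $G=G_1G_2$ into monic polynomials over $W[\zeta]$, where $\bar G_1=(X-\bar w)^\mu$ and $G_2(w)$ is a unit. Since $1-\zeta$ is a uniformizer of $E(\zeta)$, it follows from \eqref{eq:G} that $G_1(T+w)$ is Eisenstein over $E(\zeta)$, with root $c-w$. Hence $c-w$ is a uniformizer of $E(c)$, and $v_\fp(1-\zeta)=\mu$.

In Case 1, we get $v_\fp(a_n)=1$, because $P_n(w)=0$ and $P_n'(w)$ is a unit. Also, \eqref{eq:rigid} gives $\bar u_i=1$ for all $i\geq1$, so every $\bar b_i$ equals $s\neq 0$.

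In Case 2, we get $v_\fp(S(c))=1$ in the same way. Since $S(c)=a_j^s(u_j-1)b_j$, we have $v_\fp(b_j)=1$. For $i>j$ we have $\bar u_i=1$, so $\bar b_i=s\neq 0$. For $i<j$ we have $\delta_{i+1}=0$, so $\bar u_i^s\neq 1$, and again $\bar b_i\neq 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (a) follows from Lemma \ref{lem:units}. For (b), Lemma \ref{lem:local} verifies both equalities of ideals at each prime above $p$. Let $\fp$ be any other prime. It divides neither $1-\zeta$ nor, by Lemma \ref{lem:units}, any $a_i$ with $i\geq1$. If it divided $b_j$, then $a_{j+n}^d\equiv a_j^d\pmod\fp$. Since $j\leq m-2$, iterating would give $a_{m+n-1}\equiv a_{m-1}$, and hence $\zeta\equiv 1\pmod\fp$, a contradiction. The last assertion follows from $(p)=(1-\zeta)^{\varphi(r)}$.
\end{proof}

\begin{remark}\label{rem:occurs}
Let $d,m\geq 2$ and $n\geq 1$ be given, and let $\zeta\neq 1$ be a $d$th root of unity of $p$-power order. The polynomial $\bar P_n$ is separable, and its degree exceeds that of $\bar P_1\cdots\bar P_{n-1}$. So it has a root $\gamma$ such that $\bar P_i(\gamma)=0$ exactly when $n\mid i$. The computation of Case 1, with $\gamma$ in place of $\bar c$, produces a root $c\neq w$ of $F$ that reduces to $\gamma$. No $P_i$ with $i\geq 1$ vanishes at $c$, since $w$ is its only possible root in that residue class. By Lemma \ref{lem:units}, $c$ is a Misiurewicz point of period $n$. Its tail length is $m$, and $a_n$ is not a unit.
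\end{remark}

We now prepare for the proof of Theorem \ref{thm:pth}.

\begin{definition}
An element $y\in\Qpb$ is an \emph{Eisenstein element} if $E(y)\neq E$ and $y-w$ is a uniformizer of $E(y)$ for some $w\in W$.
\end{definition}

In this situation $p$ has valuation at least $2$ in $E(y)$. Hence $y-w$ is a uniformizer for \emph{every} $w\in W$ with $\bar w=\bar y$.

\begin{lemma}\label{lem:eis}
Let $p\mid d$, let $y$ be an Eisenstein element, and put $L=E(y)$.
\begin{enumerate}
\item[(i)] If $Q\in W[X]$ and $Q'(y)$ is a unit, then $Q(y)$ is an Eisenstein element generating $L$.
\item[(ii)] The element $y$ is not a $p$th power in $L$.
\item[(iii)] If $y$ is a unit, then every $d$th root of $y$ is an Eisenstein element.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\pi=y-w$ be a uniformizer of $L$, with $w\in W$. For (i), the element $Q(y)-Q(w)$ is congruent to $Q'(w)\pi$ modulo $\pi^2$. It is therefore a uniformizer of $L$, and so generates $L$.

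For (ii), suppose $y=z^p$ with $z\in L$, and choose $u\in W$ with $\bar u=\bar z$. Then $y\equiv u^p\pmod{\pi^2}$, although $y-u^p$ must be a uniformizer.

For (iii), let $z^d=y$, and choose $u\in W$ with $\bar u=\bar z$. The polynomial $X^s-y$ splits over $L$, so $z^q\in L$. The quotient $(y-u^d)/(z^q-u^q)$ reduces to $s\bar u^{d-q}\neq 0$, so $z^q-u^q$ is a uniformizer of $L$. Thus $(T+u)^q-z^q$ is Eisenstein over $L$, and its root $z-u$ is a uniformizer of $L(z)=E(z)$.
\end{proof}

The next bound is standard; see for instance \cite{Buff}.

\begin{lemma}\label{lem:house}
Put $R=2^{1/(d-1)}$, so that $R^d=2R$. Every complex conjugate of every $a_i$ has absolute value at most $R$.
\end{lemma}

\begin{proof}
Fix a complex embedding, and let $N=\max_i|a_i|$. From $a_i^d=a_{i+1}-a_1$ we get $N^d\leq 2N$.
\end{proof}

\begin{lemma}\label{lem:nondeg}
We have $a_{m+n-2}^d\neq\zeta c$.
\end{lemma}

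\begin{proof}
Suppose that equality holds. Then $\zeta a_{m-1}=a_{m+n-1}=(1+\zeta)c$. Hence $\zeta\neq-1$, and $a_{m-2}^d=a_{m-1}-c=\zeta^{-1}c$. So $\xi=a_{m+n-2}/a_{m-2}\in K$ satisfies $\xi^d=\zeta^2\neq 1$.

Let $p$ be a prime dividing the order of $\zeta^2$, and let $N$ be the order of $\xi$. Then $v_p(N)>v_p(d)\geq v_p(r)\geq 1$. Embedding $K$ in $\Qpb$, we obtain $[E(\xi):E]>[E(\zeta):E]$.

On the other hand, $c$ is a root of the monic polynomial $P_{m+n-2}^d-\zeta X$, whose reduction has derivative $-\bar\zeta\neq 0$. Thus $c\in E(\zeta)$, and so $\xi\in E(\zeta)$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:four}
Let $z_1,\dots,z_4$ be algebraic integers, all of whose conjugates have absolute value at most $\rho$. Let $e_1,\dots,e_4$ be their elementary symmetric functions. If $e_1=0$ and $e_3e_4\neq 0$, then $\rho^{-3}+\rho^{-8}\leq 1$.
\end{lemma}

\begin{proof}
Let $\sigma$ be a complex embedding of $\Q(z_1,\dots,z_4)$. Put $y_i=\sigma(z_i)/\rho$, and write $|y_i|=\exp(-\lambda_i)$ with $\lambda_i\geq 0$. Let $\lambda=\sum\lambda_i$. The complex conjugates $y_i^*$ have sum $0$, so
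\[
\Bigl|\sum y_i^{-1}\Bigr|\leq\sum|y_i^{-1}-y_i^*|=\sum 2\sinh\lambda_i\leq 2\sinh\lambda.
\]
Multiplying by $|y_1y_2y_3y_4|=\exp(-\lambda)$ gives
\[
\rho^{-3}|\sigma(e_3)|+\rho^{-8}|\sigma(e_4)|^2\leq 1.
\]
Now average over $\sigma$. Since $e_3$ and $e_4$ are nonzero algebraic integers, the averages of $|\sigma(e_3)|$ and $|\sigma(e_4)|^2$ are at least $1$, by the inequality of arithmetic and geometric means.
\end{proof}

\begin{lemma}\label{lem:two}
Let $p=2$ divide $d$. Suppose that $r$ is not a power of $2$ and that $2$ is unramified in $\Q(\zeta)$. Then there is an embedding $K\to E$ under which $-c$ is not a square in $E$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:unram}, every embedding $K\to\overline{\Q}_2$ has image in $E$ and sends $a_1,a_2,\dots$ to units. The hypotheses also give $d\geq 6$ and $\zeta=\pm\eta^2$, where $\eta\neq 1$ is a root of unity of odd order.

We first note that
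\begin{equation}\label{eq:squares}
x_1^2+x_2^2=y_1^2+y_2^2\ \text{ in }W\quad\Longrightarrow\quad\{\bar x_1,\bar x_2\}=\{\bar y_1,\bar y_2\}.
\end{equation}
Indeed, the equation gives $x_1+x_2\equiv y_1+y_2\pmod 2$. The squares of these two sums then agree modulo $4$, so $x_1x_2\equiv y_1y_2\pmod 2$ as well.

Suppose that the lemma is false. Fix an embedding, and write $-c=t^2$ with $t\in W^\times$. Put $U=a_{m+n-2}^{d/2}$ and $V=a_{m-2}^{d/2}$. Then
\[
U^2-t^2=a_{m+n-1}=\zeta(V^2-t^2),
\]
and in particular $\bar U\neq\bar t$. If $\zeta=\eta^2$, then $U^2+(\eta t)^2=(\eta V)^2+t^2$. By \eqref{eq:squares}, $\bar t$ equals $\bar U$ or $\bar\eta\bar t$, and both are impossible.

Hence $\zeta=-\eta^2$, and $U^2+(\eta V)^2=t^2+(\eta t)^2$. Now \eqref{eq:squares} gives $\bar U=\bar\eta\bar t$, so $U^2\equiv\eta^2t^2=\zeta c\pmod 4$. This holds for every embedding, so $a_{m+n-2}^d-\zeta c\in 4\OK$. By Lemma \ref{lem:house}, the conjugates of this number have absolute value at most $3R\leq 3\cdot 2^{1/5}<4$. It is therefore zero, contrary to Lemma \ref{lem:nondeg}.
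\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pth}]
(a) If $(d,m,n)=(2,2,1)$, then $c=-2$, the orbit is $\{-2,2\}$, and the claim is clear. We exclude this case and fix an embedding $K\to\Qpb$. It is enough to show that $c$ is an Eisenstein element. Indeed, the claim then follows from parts (i) and (ii) of Lemma \ref{lem:eis}, using $Q=\pm P_i$ and \eqref{eq:der}.

Suppose that $r$ is a power of $p$. We have $M\geq dq^{m-2}-\varepsilon_{m-1}\geq 2$, and $q^{m-1-j}\geq 2$ for $j\leq m-2$. So $c$ is an Eisenstein element by Lemma \ref{lem:local}.

Suppose instead that $r$ is not a power of $p$, and that $p$ ramifies in $\Q(\zeta)$. Then $\zeta\notin E$ is the product of a unit of $W$ and a root of unity of $p$-power order, so it is an Eisenstein element. By Lemma \ref{lem:unram}, $E(c)=E(\zeta)$ and $\bar a_{m-1}\neq0$. Let $\pi$ be a uniformizer of this field, and choose $w\in W$ with $\bar w=\bar c$. If $c\equiv w\pmod{\pi^2}$, then $\zeta$ is congruent modulo $\pi^2$ to $P_{m+n-1}(w)/P_{m-1}(w)\in W$, which is impossible. So $c-w$ is a uniformizer.

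(b) By Lemma \ref{lem:unram}, $p$ is unramified in $K$ and $a_1,a_2,\dots$ are prime to $p$. The case $p=2$ follows from Lemma \ref{lem:two}, so let $p$ be odd. Then $p\nmid r$. Hence $d\geq 2p$, and $\zeta=\eta^p$ for a root of unity $\eta\in K$ of order $r$.

If $m=2$ and $r=6$, then $a_n^d+c=\zeta c$ and $1-\zeta=\zeta^{-1}$. So $-c=\zeta a_n^d$ is a $p$th power.

Conversely, suppose that $-c=t^p$ with $t\in\OK$. Put $U=a_{m+n-2}^{d/p}$, $V=a_{m-2}^{d/p}$, and
\[
(z_1,z_2,z_3,z_4)=(U,\,-\eta V,\,-t,\,\eta t).
\]
Let $e_1,\dots,e_4$ be the elementary symmetric functions of the $z_i$. We have
\begin{equation}\label{eq:fermat}
z_1^p+z_2^p+z_3^p+z_4^p=a_{m+n-1}-\zeta a_{m-1}=0.
\end{equation}
Thus $p\mid e_1^p$. Since $p$ is unramified in $K$, it follows that $p\mid e_1$. By Lemma \ref{lem:house}, all conjugates of the $z_i$ have absolute value at most
\[
\rho=R^{d/p}\leq 2^{2/(2p-1)}.
\]
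Expanding $(z_1+z_2)(z_1+z_3)(z_1+z_4)$ gives the identity
\begin{equation}\label{eq:e3}
\bigl(e_1+(1-\eta)t\bigr)(U-t)(U+\eta t)=U^2e_1+e_3.
\end{equation}
The first factor on the left is prime to $p$. So is the second, since it divides $U^p-t^p=a_{m+n-1}$. The third is nonzero, since $U=-\eta t$ would give $a_{m+n-2}^d=\zeta c$, contrary to Lemma \ref{lem:nondeg}.

If $p=3$, then \eqref{eq:fermat} reads $e_1^3-3e_1e_2+3e_3=0$, so $3\mid e_3$. By \eqref{eq:e3}, $3$ divides the nonzero number $U+\eta t$. This is impossible, as its conjugates have absolute value at most $2\rho\leq 2^{7/5}<3$.

Hence $p\geq 5$. Since $4\rho\leq 4\cdot 2^{2/9}<5$ and $p\mid e_1$, we get $e_1=0$. Then \eqref{eq:e3} gives $e_3\neq 0$.

If $m=2$, then $V=0$, so $U=(1-\eta)t$, and \eqref{eq:fermat} becomes $(1-\eta)^p=1-\eta^p$. By Galois conjugation, this holds for every complex primitive $r$th root of unity $\eta$. Applying it to one that maximizes $|1-\eta|$, we see that this maximum is at most $1$. The product of the numbers $|1-\eta|$ is a positive integer, so they all equal $1$. Thus $r=6$, as required.

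It remains to exclude $m\geq 3$. In this case $UV\neq0$, so $e_4\neq 0$. If $p\geq 7$, then
\[
\rho^{-3}+\rho^{-8}\geq 2^{-6/13}+2^{-16/13}>2^{-1/2}+2^{-3/2}>1,
\]
contrary to Lemma \ref{lem:four}.

Finally, let $p=5$. Since $e_1=0$, Newton's identities turn \eqref{eq:fermat} into $-5e_2e_3=0$. Hence
\[
0=e_2=-\eta UV-\eta t^2-(1-\eta)^2t^2,
\]
that is,
\begin{equation}\label{eq:five}
UV=(1-\eta-\eta^{-1})t^2.
\end{equation}
We have $r\neq 6$, because $UV\neq 0$. We have $r\neq 4$, because $e_3=\eta(1-\eta)t(UV-t^2)$ is nonzero. We have $r\neq 10$, because $5\nmid r$.

For every other $r\geq 2$, there is a $k$ prime to $r$ with $1/3\leq k/r\leq 1/2$. Take $k=1$ if $r=2$, $k=(r-1)/2$ if $r$ is odd, $k=r/2-1$ if $4\mid r$, and $k=r/2-2$ otherwise. A proportion $1/\varphi(r)$ of the complex embeddings of $K$ send $\eta$ to $\exp(2\pi ik/r)$. For these embeddings, \eqref{eq:five} gives $2|t|^2\leq\rho^2$, and hence
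\[
|c|=|t|^5\leq 2^{-5/2}R^d=2^{-3/2}R.
\]
For the other embeddings we have $|c|\leq R$. Since $\varphi(r)\leq d-1$,
\[
1\leq|N_{K/\Q}(c)|^{1/[K:\Q]}\leq 2^{\frac{1}{d-1}-\frac{3}{2\varphi(r)}}<1.
\]
This contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:powers}]
Either $r$ is a power of $2$, or $r$ has an odd prime factor, which then ramifies in $\Q(\zeta)$. In both cases Theorem \ref{thm:pth}(a) applies to some prime $p\mid d$.
\end{proof}

For Theorem \ref{thm:stable}, we recall two classical facts about number fields. By Capelli's lemma, if $g$ is irreducible over $K$ and $g(\alpha)=0$, then $g\circ f$ is irreducible over $K$ if and only if $f-\alpha$ is irreducible over $K(\alpha)$. By (\cite{Lang}, Chapter VI, Theorem 9.1), $x^d-\gamma$ is irreducible over $L$ provided that $\gamma\notin L^p$ for every prime $p\mid d$, and that $\gamma\notin-4L^4$ if $4\mid d$.

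\begin{proof}[Proof of Theorem \ref{thm:stable}]
In the exceptional case, $-c$ is a $p$th power in $K$ by Theorem \ref{thm:pth}(b), so $f$ is reducible.

Assume that we are not in this case. We show by induction that $f^k$ is irreducible, starting from $f^0=x$. Suppose that $f^k$ is irreducible, let $\alpha$ be a root, and put $L=K(\alpha)$ and $\gamma=\alpha-c$. Fix a prime $p\mid d$. It suffices to show that $\gamma\notin L^p$, and that $\gamma\notin-4L^4$ if $p=2$. Both statements hold if neither $\gamma$ nor $-\gamma$ is a $p$th power in $L$.

If $p$ falls under Theorem \ref{thm:pth}(a), we are done, because $N_{L/K}(\pm\gamma)$ equals $f^k(c)=a_{k+1}$ up to sign.

Suppose that $p$ falls under Theorem \ref{thm:pth}(b). If $k=0$, then $\gamma=-c\notin K^p$ by that theorem. If moreover $p=2$, a prime $\fp\mid 2$ has $v_\fp(c)=0$ and $v_\fp(4)=2$, so $\gamma\notin-4K^4$.

Now let $k\geq 1$. Choose an embedding $K\to E$, as in Lemma \ref{lem:two} if $p=2$. We claim that $f$ has a root $\beta_1\in\Qpb$ that is an Eisenstein element. By Hensel's lemma, $-c=u^s$ with $u\in W^\times$. Write $u=u_1^{q_1}$ with $u_1\in W^\times$, where the divisor $q_1$ of $q$ is as large as possible.

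If $q_1=q$, then $p$ is odd, by the choice of embedding. We take $\beta_1$ to be $u_1$ times a primitive $p$th root of unity.

If $q_2=q/q_1>1$, then $u_1$ is not a $p$th power in $W$. Every element $1+p^2y$ with $y\in W$ is a $p$th power in $W$. Indeed, the equation $((1+pT)^p-1)/p^2=y$ reduces to $T=\bar y$ for odd $p$, and to $T^2+T=\bar y$ for $p=2$, so Hensel's lemma applies. Consequently, if we choose $w\in W$ with $w^{q_2}\equiv u_1\pmod p$, then $w^{q_2}\not\equiv u_1\pmod{p^2}$. Thus $(T+w)^{q_2}-u_1$ is Eisenstein over $E$, and we take $\beta_1$ to be a $q_2$th root of $u_1$. This proves the claim.

Choose $\beta_2,\dots,\beta_k$ with $f(\beta_{i+1})=\beta_i$. The element $\beta_i-c$ divides $f^i(c)-f^i(\beta_i)=a_{i+1}$, so it is a unit by Lemma \ref{lem:unram}. Since $c\in W$ and $\beta_{i+1}^d=\beta_i-c$, parts (i) and (iii) of Lemma \ref{lem:eis} show inductively that each $\beta_i$ is an Eisenstein element. By parts (i) and (ii), neither of $\pm(\beta_k-c)$ is a $p$th power in $E(\beta_k)$. As $f^k$ is irreducible over $K$, our embedding extends to $L\to E(\beta_k)$ with $\alpha\mapsto\beta_k$. Hence neither of $\pm\gamma$ is a $p$th power in $L$.
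\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:index}]
Fix a prime $p\mid d$. Suppose first that $r$ is not a power of $p$. Then $a_{m-1}$ is a unit in the integral closure of $\Z_{(p)}[c]$, and hence in $\Z_{(p)}[c]$ itself. So $\Z_{(p)}[c]=\Z_{(p)}[\zeta][c]$. The minimal polynomial of $c$ over $\Q(\zeta)$ divides $F$, so it is separable modulo every prime above $p$. Therefore $\Z_{(p)}[c]$ is integrally closed.

Suppose now that $r$ is a power of $p$, and let $H$ be the minimal polynomial of $c$ over $\Q$. The group $\operatorname{Gal}(\Qpb/E)$ preserves residue classes and permutes the primitive $r$th roots of unity transitively. Also, the irreducible polynomial $G_1$ in the proof of Lemma \ref{lem:local} depends only on $\zeta$ and $\bar c$. It follows that two roots of $H$ with the same reduction are conjugate over $E$. The irreducible factors of $H$ over $E$ thus have pairwise coprime reductions. Hence $W\otimes\Z[c]=\prod W[c_i]$, where $c_i$ runs over one root of each factor. By Lemma \ref{lem:local}, $W[c_i]$ is the full valuation ring of $E(c_i)$. So $W\otimes\Z[c]=W\otimes\OK$, and $p$ does not divide the index.
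\end{proof}

\section{Periodic case}

The case $m=0$ contributes no stable polynomials, so our classification covers every PCF polynomial $x^d+c$.

\begin{corollary}
A PCF polynomial $f_{c,d}$ is stable over $\Q(c)$ if and only if it is irreducible over $\Q(c)$. This fails exactly when $m=0$, or when $m=2$, $r=6$ and $d$ has a prime factor $p\geq 5$.
\end{corollary}

\begin{proof}
If $m=0$, then $f(a_{n-1})=a_n=0$, so $f$ has a root in $K$. If $m\neq 0$, apply Theorem \ref{thm:stable}.
\end{proof}

\section{Appendix}

We close with examples that can be checked by hand. In the first two, $(d,m,n)=(6,3,1)$. Setting $Y=1+X^5$, we have $F/X=X^5Y^6+1-\zeta Y$.

\medskip
$\bullet$ For $r=2$ we have $M=15$, and Theorem \ref{thm:main} gives
\[
(2)=(c)^{15}\,(c^{10}+3c^5+3)^2.
\]
This agrees with the congruence $F/X\equiv X^{15}(1+Y+Y^2)^2\pmod 2$.

\medskip
$\bullet$ For $r=3$ we have $M=20$, and Theorem \ref{thm:main} gives
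\[
(1-\zeta)=(c)^{20}\,(c^5+2)^3.
\]
This agrees with the congruence $F/X\equiv X^{20}(1+Y)^3\pmod{1-\zeta}$.

\medskip
$\bullet$ Let $\omega=e^{2\pi i/3}$ and $6\mid d$. Under $x^d+\omega$ we have $0\mapsto\omega\mapsto 1+\omega\mapsto 1+\omega$, so $(m,n)=(2,1)$, $\zeta=-\omega$ and $r=6$. These parameters appear in Sano's list of PCF parameters in CM fields \cite{Sano}. By Theorem \ref{thm:stable}, $x^d+\omega$ is stable over $\Q(\omega)$ for $d=6,12,18,24$. For $d=30$ it is divisible by $x^6+\omega^2$.

\end{document}
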